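\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[vlined,linesnumbered,norelsize]{algorithm2e}
\usepackage{hyperref}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\mine}{\mathsf{Mine}}
\newcommand{\Forb}{\mathsf{Forb}}
\newcommand{\bisc}{\mathsf{BiSC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Simple proofs for two algorithms]{Simple proofs for two algorithms on permutation patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the main theorem of Magnusson and Ulfarsson (2012), the correctness of the algorithm BiSC for learning mesh patterns. The algorithm amounts to listing all short patterns absent from its input and then deleting redundant ones. No deletion changes the set of avoiders, and both halves of the theorem follow at once, without cases. The argument also determines exactly which sets BiSC can learn. We then prove their linear time test for the pattern 4312 directly, without preimage algorithms or decorated patterns.
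\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:in}

We regard a \emph{permutation} of length $n \geq 1$ as a word using each of the letters $1, \dotsc, n$ once. Subwords are non-empty and need not be consecutive. Relabeling the letters of a subword $s$ by $1, 2, \dotsc$ in order of size gives a permutation $p = \fl(s)$, and we call $s$ an \emph{occurrence} of the \emph{classical pattern} $p$.

Plot a permutation $\pi$ as the points $(i,\pi_i)$. The horizontal and vertical lines through the points of a subword $s$ of length $k$ cut the plane into open regions, indexed by $\{0, \dotsc, k\}^2$ according to column and row, starting at the lower left. Let $E(s)$, the \emph{maximal shading} of $s$, consist of the indices of the regions with no point of $\pi$. A \emph{mesh pattern} of length $k$, in the sense of Br{\"a}nd{\'e}n and Claesson~\cite{BC}, is a classical pattern $p$ of length $k$ together with a \emph{shading} $R \subseteq \{0, \dotsc, k\}^2$. The permutation $\pi$ \emph{contains} $(p,R)$ if $R \subseteq E(s)$ for some occurrence $s$ of $p$ in $\pi$, and \emph{avoids} it otherwise. We identify $p$ with $(p,\emptyset)$. The permutations avoiding every member of $P$ form the set $\Av(P)$, and $A_{\leq n}$ stands for the members of $A$ of length at most $n$.

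The algorithm $\bisc$ of Magnusson and Ulfarsson~\cite{MU} proposes a description by mesh patterns for a given set of permutations. Their main theorem~\cite[Thm.~2.3]{MU} says that the description never excludes an input permutation, and that it is exact up to the length of the input if the set has a description by short enough patterns. The only other proof we know is in Ulfarsson's later paper~\cite[Lemma~2.1 and Thm.~2.3]{U}, and is the same argument in more detail. That argument is not long, but it traces an individual pattern through the algorithm, once for each inclusion, and so has to consider what may happen to the pattern on the way.

In Section~\ref{sec:learn} we keep track of the set of avoiders instead, which never changes. Tab.~\ref{tab:compare} shows what this saves. In particular, minimizing shadings and pruning redundant patterns become one operation. The earlier proof sets pruning aside as no loss of generality; justifying this takes a further step, because the pattern that replaces a pruned one need not belong to the list defining the set.

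\begin{table}[ht]
\centering
\small
\begin{tabular}{lll}
\toprule
Step & In \cite{MU,U} & Here \\
\midrule
the two inclusions & each traced through the algorithm & read off one identity \\
whether $p$ occurs in the input & two cases & no distinction \\
pruning & assumed not to interfere & same as minimizing \\
\bottomrule
\end{tabular}
\medskip
\caption{The two proofs of the main theorem}
\label{tab:compare}
\end{table}

The principle of keeping every constraint that no example violates is not ours. It underlies Valiant's algorithm for learning $k$-CNF formulas~\cite{V} and the closure algorithm for intersection-closed classes, see Helmbold et al.~\cite{HSW}. Our contribution is to recognize $\bisc$ as an instance of it.

Section~\ref{sec:sort} is independent of Section~\ref{sec:learn} and treats the other principal result of~\cite{MU}, a linear time test for the pattern $4312$. It is obtained there from two preimage algorithms, one for a stack and one for a queue, which generate candidate patterns and then shade, mark and decorate them. We need only one subword that the queue leaves intact. The general preimage algorithms are neither used nor reproved.

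\section{Learning by deleting patterns}
\label{sec:learn}

Fix a positive integer $m$. For a set of permutations $B$ let
\[
F(B) = \{ \text{mesh patterns of length at most $m$ avoided by every member of $B$} \}.
\]
This set is finite. We say that one pattern \emph{implies} another if every permutation containing the first contains the second. For instance, $(p,R)$ implies $(p,R')$ whenever $R' \subseteq R$.

As an example take $m = 1$ and $B = \{21\}$. The maximal shading of the letter $2$ misses only the square $(1,0)$, and that of the letter $1$ misses only $(0,1)$. So $F(B)$ consists of the four patterns $(1,R)$ in which both of these squares are shaded. Three of them imply the fourth, $(1,\{(0,1),(1,0)\})$, and can be deleted without affecting the avoiders. We will see that $\bisc$ never does anything else.

\subsection{The algorithm and its correctness}

Algorithm~\ref{algo:bisc} recalls $\bisc$ from~\cite{MU}, where the first loop is called $\mine$ and the second $\Forb$.

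\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A finite set of permutations $B$ and a positive integer $m$}
\KwOut{The mesh patterns $(p,R)$ with $R \in \forb_p$}
Set $\sh_p = \emptyset$ for every classical pattern $p$ of length at most $m$\;
\For{$\pi \in B$ and each subword $s$ of $\pi$ of length at most $m$}{
  \If{$E(s)$ is a subset of no member of $\sh_{\fl(s)}$}{
    Put $E(s)$ in $\sh_{\fl(s)}$, discarding any proper subsets of it\;
  }
}
\For{each classical pattern $p$ of length at most $m$, shortest first}{
  Among the shadings of $p$ that are subsets of no member of $\sh_p$, let $\forb_p$ consist of the minimal ones\nllabel{line:min}\;
  \For{$R \in \forb_p$}{
    \If{$(p,R)$ is found to imply some $(q,R')$ with $R' \in \forb_q$ and $q$ properly contained in $p$}{
      Delete $R$ from $\forb_p$\nllabel{line:prune}\;
    }
  }
}
\caption{$\bisc(B,m)$}
\label{algo:bisc}
\end{algorithm}

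No particular test for implication is prescribed in~\cite{MU}. We allow any test that reports only true implications, whether or not it finds them all.

\begin{lemma} \label{lem:key}
For every finite set of permutations $B$,
\[
\Av(\bisc(B,m)) = \Av(F(B)).
\]
\end{lemma}

\begin{proof}
The first loop collects in $\sh_p$ the sets $E(s)$ for the occurrences $s$ of $p$ in members of $B$, dropping one only in favor of a superset. So $R$ is a subset of no member of $\sh_p$ exactly when it is a subset of no such $E(s)$, that is, when $(p,R) \in F(B)$.

The output therefore arises from $F(B)$ by deleting patterns one at a time. Each of them, when deleted, implies a pattern that is still present: $p$ with a minimal shading in line~\ref{line:min}, and $(q,R')$ in line~\ref{line:prune}. Such a deletion does not change the set of avoiders.
\end{proof}

The following is~\cite[Thm.~2.3]{MU}, without the hypothesis made there that $n$ is at least the length of the longest pattern in $P$.

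\begin{theorem} \label{thm:main}
For every set of permutations $A$ and all positive integers $m$ and $N \geq n$,
\begin{equation} \label{eq:main}
A_{\leq n} \subseteq \Av(\bisc(A_{\leq N},m))_{\leq n}.
\end{equation}
Equality holds if $A = \Av(P)$ for a set $P$ of mesh patterns, classical or not, of length at most $m$.
\end{theorem}

\begin{proof}
Let $F = F(A_{\leq N})$. By Lemma~\ref{lem:key} the right side of~\eqref{eq:main} is $\Av(F)_{\leq n}$, and $A_{\leq N} \subseteq \Av(F)$ by the definition of $F$. If $A = \Av(P)$ as in the statement, the same definition gives $P \subseteq F$, so $\Av(F) \subseteq \Av(P) = A$.
\end{proof}

\subsection{Some consequences}

The proof of the main theorem is complete, and we turn to what else the lemma gives. Call a set \emph{$m$-definable} if it equals $\Av(P)$ for a set $P$ of mesh patterns of length at most $m$. If such a set includes a finite set $B$ then $P \subseteq F(B)$. Hence $\Av(\bisc(B,m))$ is the smallest $m$-definable set that includes $B$.

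The next proposition shows that $\bisc$ identifies these sets in the limit, in the sense of Gold~\cite{G}. It also shows that the equality in Theorem~\ref{thm:main} extends to no other sets, whatever kind of pattern is used to define them.

\begin{proposition}
For a set of permutations $A$ the following are equivalent.
\begin{enumerate}
\item $A$ is $m$-definable.
\item Equality holds in~\eqref{eq:main}, with $N = n$, for all sufficiently large $n$.
\item $A = \Av(\bisc(A_{\leq N},m))$ for all sufficiently large $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{thm:main} takes us from (1) to (2), and (3) clearly gives (1). The finite sets $F(A_{\leq N})$ decrease as $N$ grows, so they are eventually equal to a fixed set $F$. By Lemma~\ref{lem:key}, (2) says that $A_{\leq n} = \Av(F)_{\leq n}$ for all large $n$. Then $A = \Av(F)$, which is (3).
\end{proof}

For classical patterns we recover~\cite[Thm.~2.4]{MU}, with one correction.

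\begin{proposition}
If $A = \Av(P)$ for a set $P$ of classical patterns, then every pattern in $\bisc(A_{\leq n},m)$ is classical. If moreover the members of $P$ have length at most $m$, and $m \leq n$, then $A = \Av(\bisc(A_{\leq n},m))$.
\end{proposition}

\begin{proof}
Let $(p,R)$ be in the output. The permutation $p$ contains $(p,R)$, so $p \notin A_{\leq n}$. Since $A_{\leq n}$ is closed under taking classical patterns, $(p,\emptyset) \in F(A_{\leq n})$, and $R = \emptyset$ by minimality. If $m \leq n$ then $p \notin A$, so every member of $A$ avoids $p$. Thus $A \subseteq \Av(\bisc(A_{\leq n},m))$, and the reverse inclusion holds because $A$ is $m$-definable and includes $A_{\leq n}$.
\end{proof}

The condition $m \leq n$ is absent from~\cite{MU} but cannot be dropped: for $A = \Av(21)$ the output $\bisc(A_{\leq 2},3)$ includes $123$, which belongs to $A$.

\section{Sorting and the pattern 4312}
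\label{sec:sort}

\subsection{One pass through a stack}

The stack-sort operator $S$ fixes the empty word and satisfies $S(\alpha n \beta) = S(\alpha) S(\beta) n$, where $n$ is the largest letter and $\alpha$, $\beta$ may be empty, see West~\cite{W}. We include the standard proof of the following result of Knuth~\cite[Section~2.2.1]{K}.

\begin{lemma} \label{lem:knuth}
The word $S(\sigma)$ is increasing if and only if $\sigma$ avoids $231$.
\end{lemma}

\begin{proof}
Each of the two properties holds for $\sigma = \alpha n \beta$ exactly when it holds for $\alpha$ and for $\beta$ and every letter of $\alpha$ is smaller than every letter of $\beta$. Now use induction on the length.
\end{proof}

\subsection{One pass through a queue}

The operator $Q$ reads $\pi$ from left to right. The current letter $x$ joins the end of a queue if the queue is empty or ends with a letter smaller than $x$. Otherwise letters are moved from the front of the queue to the output for as long as they are smaller than $x$, and then $x$ is output; we say that $x$ \emph{bypasses} the queue. At the end the rest of the queue is output in order.

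The queue is always increasing, and it ends with the largest letter read so far, which a bypassing letter cannot expel. So a letter bypasses exactly when a larger letter precedes it in $\pi$. The bypassing letters form the same, possibly empty, word $w$ in $\pi$ and in $Q(\pi)$. For example, $Q(35412) = 34125$ and $w = 412$. Every letter $x$ outside $w$ has two properties.
\begin{enumerate}
\item[(a)] \emph{All letters before $x$ in $Q(\pi)$ are smaller than $x$.} Such a letter was either read before $x$, or bypassed the queue without expelling $x$.
\item[(b)] \emph{The first letter of $w$ after $x$ in $Q(\pi)$, if there is one, is larger than $x$.} It is the letter that expelled $x$.
\end{enumerate}
These facts about the queue are essentially in Cioni and Ferrari~\cite[Sections~2 and~3]{CF}. The next proposition is the analog for $Q$ of a result of Albert et al.~\cite[Proposition~8]{AABCD} on bubble sort, one direction of which also rests on the preservation of $w$.

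\begin{proposition} \label{prop:queue}
Let $p$ be a classical pattern of length $k \geq 2$ that begins with $k$, and let $p^+$ be $p$ with the letter $k+1$ placed in front. Then $\pi$ contains $p^+$ if and only if $Q(\pi)$ contains $p$.
\end{proposition}

\begin{proof}
We show that both conditions say that $w$ contains $p$. In an occurrence of $p^+$ in $\pi$ all letters but the first lie in $w$. Conversely, the first letter of an occurrence of $p$ in $w$ has a larger letter before it in $\pi$, and this completes an occurrence of $p^+$.

An occurrence of $p$ in $w$ is also one in $Q(\pi)$. Conversely, let $x_1 \dotsm x_k$ be an occurrence of $p$ in $Q(\pi)$. By (a) the letters $x_2, \dotsc, x_k$ lie in $w$. If $x_1$ does not, replace it by the first letter of $w$ after it in $Q(\pi)$. By (b) this letter is larger than $x_1$, so it differs from $x_2$ and comes before it. We obtain an occurrence of $p$ in $w$.
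\end{proof}

Write $r$ for reversal and $c$ for complementation, which replaces each letter $i$ of a permutation of length $n$ by $n+1-i$. We arrive at~\cite[Thm.~3.3]{MU}.

\begin{theorem}
The permutations sorted by $S \circ r \circ c \circ Q$ are exactly the avoiders of $4312$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:queue}, $\pi$ avoids $4312$ if and only if $Q(\pi)$ avoids $312$. This holds if and only if $(r \circ c \circ Q)(\pi)$ avoids $(r \circ c)(312) = 231$. Now apply Lemma~\ref{lem:knuth}.
\end{proof}

Each letter enters and leaves the queue and the stack at most once, so the test takes linear time. Our comparison in this section is with the derivation outlined in~\cite{MU}. We have not seen the longer paper announced there or Magnusson's thesis~\cite{M}, and we claim no priority for the statement of Proposition~\ref{prop:queue}.

\end{document}
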